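\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\cl}{\overline}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}

\title[Essential dimension and representation type]{Essential dimension and representation type:\\ an elementary proof}
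\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, and let $r_A(n)$ be the essential dimension of its representations of dimension at most $n$. Scavia showed, using algebraic stacks, that $r_A(n)$ vanishes, grows linearly or grows quadratically according as $A$ is of finite, tame or wild type. We give a short proof based on Galois theory and the theorems of Chevalley and Tsen. In the tame case it yields the exact value $r_A(n)=\floor{n/d}$, where $d$ is the least dimension in which $A$ has infinitely many indecomposable modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finitely generated associative algebra over an algebraically closed field $k$. Informally, $A$ is of \emph{finite representation type} if its indecomposable modules form a finite list, \emph{tame} if the list is infinite but finitely many one-parameter families suffice in each dimension, and \emph{wild} if classifying its modules includes classifying pairs of matrices up to conjugation. The definitions are recalled in Section~\ref{sec:types}. Drozd \cite{Dr} proved that a finite-dimensional algebra belongs to exactly one of these classes.

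Essential dimension counts parameters in a different way. Given a field extension $K/k$ and a module $M$ over $A_K=A\otimes_kK$, let $\ed_kM$ be the least transcendence degree over $k$ of a subfield of $K$ over which $M$ is defined. Let $r_A(n)$ be the maximum of $\ed_kM$ over all $K$ and all $M$ with $\dim_KM\leq n$. The aim of this note is to give a simple proof of the following theorem of Scavia \cite[Theorem 1.1]{Sc}.

\begin{thm}\label{main}
Suppose that $k$ is algebraically closed and that $A$ is finite-dimensional.
\begin{enumerate}[label=(\alph*)]
\item For $A$ of finite representation type, $r_A(n)=0$ for all $n\geq1$.
\item For $A$ tame, there is $c>0$ with $cn-1\leq r_A(n)\leq 2n-1$ for all $n\geq1$.
\item For $A$ wild, there is $c>0$ with $r_A(n)\geq cn^2-1$ for all $n\geq1$.
\end{enumerate}
\end{thm}

We obtain (a) and (b) from a single formula. Let $d(A)$ be the least $d$ such that there are infinitely many isomorphism classes of indecomposable $A$-modules of dimension $d$. If there is no such $d$, put $d(A)=\infty$ and $n/d(A)=0$.

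\begin{thm}\label{exact}
Suppose that $k$ is algebraically closed, and that $A$ is finitely generated and either tame or of finite representation type. Then
\[r_A(n)=\floor{\frac{n}{d(A)}}\qquad\text{for all } n\geq1.\]
\end{thm}

We comment on the proof and on its relation to earlier work.

\begin{enumerate}[label=(\roman*)]
\item The difficult part of Theorem~\ref{main} is the upper bounds, since $K$ is arbitrary while representation type concerns only algebraically closed fields. In \cite{Sc}, the bound $2n-1$ comes from the residue gerbe of a module. The gerbe is described by projective modules of fractional rank, whose essential dimension is estimated following Biswas, Dhillon and Hoffmann \cite{BDH}, and its residue field is controlled by a model-theoretic lemma of Kasjan. Part (a) is a theorem of Benson and Reichstein \cite[Theorem 1.3]{BR}, whose proof uses a decomposition theorem for infinite-dimensional modules. The lower bounds in \cite{Sc} use quotient stacks and Rosenlicht's theorem. Our proof assumes none of these results.

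\item We show instead that an indecomposable $A_K$-module is the restriction of scalars, along a separable extension $E/K$, of a module defined over a field of transcendence degree at most $1$. Writing out the restriction in a basis requires at most $[E:K]$ parameters. The model is the companion matrix of a polynomial. Both lower bounds, and the choice of $E$, come from one specialization argument (Lemma~\ref{param}).

\item The closest precedent for our method is \cite[\S\S2--3]{BR}. There, for algebraic extensions of a $C_1$-field, commutativity of division algebras is used to descend a module once a power of it descends, and this is combined with restriction of scalars from the fixed field of a stabilizer. We borrow both ideas. The added step is to find a suitable $C_1$-field when $K$ is arbitrary. The families used for the lower bounds are essentially those of \cite[\S5]{Sc}, which go back to de la Pe\~na \cite{dlP}. Lemma~\ref{param} generalizes an argument for group algebras in \cite[\S7]{BR}.

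\item The lower bound in (b) needs $d(A)<\infty$. The proof in \cite{Sc} treats this as part of the meaning of tameness. If one only assumes that $A$ is not of finite type, it is the second Brauer--Thrall conjecture, a theorem of Bautista and Bongartz, which we quote for this purpose alone; see Remark~\ref{BT}.

\item Theorem~\ref{exact} shows that $r_A(n)/n$ converges to $1/d(A)$. This answers, for tame algebras over algebraically closed fields, the question of the existence of this limit raised in \cite[\S1]{Sc}. For path algebras of tame quivers the formula is \cite[Theorem 1.2(b)]{Sc}, proved there by classifying their representations. We have not found the general case in the literature.
\end{enumerate}

Theorems~\ref{main} and~\ref{exact} are proved in Sections~\ref{sec:ed}--\ref{sec:proof}. Section~\ref{sec:general} is a supplement, not needed for them, on the variants over other base fields given in \cite[\S5]{Sc}.

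\subsection*{Notational conventions}
The algebra $A$ is unital and finitely generated over $k$, and $k$ is algebraically closed except in Section~\ref{sec:general}. All fields contain $k$. Modules over $A_K$ have finite dimension over $K$, so the Krull--Schmidt theorem applies, and ``summand'' means a module isomorphic to a direct summand. For an extension $L/K$ we write $M_L=M\otimes_KL$; then $\End(M_L)=\End(M)\otimes_KL$. If $L/K$ is finite, $\Res_{L/K}$ denotes restriction of scalars. We write $M^s$ for the direct sum of $s$ copies of $M$.

\section{Preliminaries on essential dimension}\label{sec:ed}

An $n$-dimensional $A_K$-module with a basis is the same as a $k$-algebra homomorphism $A\to\Mat_n(K)$. The module is \emph{defined over} a subfield $F\subseteq K$ if, for some basis, this homomorphism takes values in $\Mat_n(F)$. Taking composita of fields of definition gives
\begin{equation}\label{subadd}
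\ed_k(M\oplus M')\leq\ed_kM+\ed_kM'.
\end{equation}

\begin{defin}
Let $T$ be an irreducible affine $k$-variety. A \emph{family} of rank $n$ over $T$ is a $k$-algebra homomorphism $N\colon A\to\Mat_n(k[T])$. Evaluation at $t\in T(K)$ gives an $A_K$-module $N(t)$. The family is \emph{finite-to-one} if each $A$-module is isomorphic to $N(t)$ for only finitely many $t\in T(k)$.
\end{defin}

\begin{lemma}\label{param}
Let $N$ be a finite-to-one family of rank $n$ over $T$, and let $t\in T(K)$. If $N(t)$ is defined over $F\subseteq K$, then $f(t)$ is algebraic over $F$ for every $f\in k[T]$. In particular, $r_A(n)\geq\dim T$.
\end{lemma}

\begin{proof}
Write $N(t)=gWg^{-1}$, where $g\in\GL_n(K)$ and $W\colon A\to\Mat_n(R)$ for a finitely generated $k$-subalgebra $R\subseteq F$. Let $S\subseteq K$ be the $R$-algebra generated by the coordinates of $t$ and the entries of $g^{\pm1}$.

Suppose that $f(t)$ is transcendental over $F$. Then $R[f(t)]\subseteq S$ is a polynomial ring over $R$, so we have a dominant morphism $\Spec S\to\Spec R\times\A^1$. By Chevalley's theorem its image contains a non-empty open set, hence infinitely many $k$-points of some line $\{\rho\}\times\A^1$. Thus there are infinitely many homomorphisms $\varphi\colon S\to k$ which extend the same $\rho\colon R\to k$ and take distinct values on $f(t)$. The points $\varphi(t)\in T(k)$ are distinct, and $N(\varphi(t))\cong\rho(W)$ for all of them, a contradiction.

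For the last assertion, take $K=k(T)$ and let $t$ be the generic point.
\end{proof}

\section{Representation types}\label{sec:types}

An $A$-$\Lambda$-bimodule which is free of rank $e$ over the $k$-algebra $\Lambda$ amounts to a homomorphism $A\to\Mat_e(\Lambda)$. In this language, the definitions used in \cite[\S3]{Sc} are as follows.

\begin{defin}\label{types}
The algebra $A$ is of \emph{finite representation type} if it has finitely many indecomposable modules up to isomorphism. It is \emph{tame} if it is not of finite representation type and, for each $n$, there are finitely many families $N_j$ over open subsets of $\A^1$ such that every indecomposable $A$-module of dimension $n$ is isomorphic to some $N_j(t)$.

If $A$ is \emph{wild}, there is an $A$-$k\{x,y\}$-bimodule $P$, free of finite rank over the free algebra $k\{x,y\}$, such that $P\otimes_{k\{x,y\}}-$ sends non-isomorphic modules to non-isomorphic modules. This is the only part of the definition of wildness that we use.
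\end{defin}

Part (a) of the next lemma replaces the result of Kasjan quoted in the proof of \cite[Proposition 5.2]{Sc}. By a \emph{curve} we mean a non-empty open subset of $\A^1$.

\begin{lemma}\label{cover}
Let $A$ be tame or of finite representation type.
\begin{enumerate}[label=(\alph*)]
\item If $\Omega$ is algebraically closed, every indecomposable $A_\Omega$-module is isomorphic to some $N(\lambda)$, where $N$ is a finite-to-one family over $T\subseteq\A^1$, $T$ is $\{0\}$ or a curve, and $\lambda\in T(\Omega)$.
\item Every finite-to-one family over a curve has rank at least $d(A)$. If $d(A)<\infty$, there is one of rank $d(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a family over a curve, the set of $t$ with $N(t)$ in a given isomorphism class is constructible by Chevalley's theorem, so it is finite or cofinite. A family which is not finite-to-one therefore meets only finitely many isomorphism classes, and can be replaced by finitely many families over $\{0\}$. So we may choose, in each rank, finitely many finite-to-one families, over $\{0\}$ or over curves, which contain all indecomposable $A$-modules of that dimension.

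(a) Let $Y_n$ be the affine $k$-scheme of homomorphisms $A\to\Mat_n$; it is of finite type. For each of the finitely many sequences $N_1,\dots,N_s$ of chosen families with total rank $n$, consider
\[\GL_n\times T_1\times\dots\times T_s\to Y_n,\qquad (g,t_1,\dots,t_s)\mapsto g\bigl(N_1(t_1)\oplus\dots\oplus N_s(t_s)\bigr)g^{-1}.\]
The union of the images is constructible and contains $Y_n(k)$, so it is all of $Y_n$. By the Nullstellensatz, these morphisms are jointly surjective on $\Omega$-points. For an indecomposable module we must have $s=1$.

(b) In dimensions below $d(A)$ there are finitely many indecomposables of each dimension, hence finitely many modules of each dimension. This proves the first claim. If $d(A)<\infty$, the chosen families of rank $d(A)$ cannot all be over $\{0\}$.
\end{proof}

\section{Fields of definition for representations}\label{sec:fields}

\begin{lemma}\label{res}
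Let $L/E$ be a finite extension with algebraic closure $\Omega$. Let $U$ be an indecomposable $A_E$-module and $V$ a non-zero $A_L$-module. If $V_\Omega$ is a summand of $U_\Omega$, then $\Res_{L/E}V\cong U^s$ for some $s\geq1$.
\end{lemma}

\begin{proof}
The inclusion and projection are defined over a finite extension $L'$ of $L$. Restricting scalars from $L'$ to $E$ shows that $(\Res_{L/E}V)^{[L':L]}$ is a summand of $U^{[L':E]}$. Apply Krull--Schmidt.
\end{proof}

We use Tsen's theorem in the following form \cite[\S6.2]{GS}: if $\trdeg_kF\leq1$, every finite-dimensional division algebra over $F$ is commutative. The next lemma is a variant of \cite[Proposition 2.4]{BR}.

\begin{lemma}\label{tsen}
Suppose that $F$ is algebraically closed in $E$ and $\trdeg_kF\leq1$. If an $A_E$-module is defined over $F$, so are its summands.
\end{lemma}

\begin{proof}
By Krull--Schmidt, it suffices to show that an indecomposable $A_F$-module $W$ stays indecomposable over $E$. Let $J$ be the radical of $\End(W)$. Then $D=\End(W)/J$ is a division algebra, hence a field. Since $J$ is nilpotent, we need only check that $D\otimes_FE$ has no idempotents other than $0$ and $1$.

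Let $F(\theta)$ be the separable closure of $F$ in $D$. The minimal polynomial of $\theta$ stays irreducible over $E$, because the coefficients of a monic factor are algebraic over $F$. So $F(\theta)\otimes_FE$ is a field. In characteristic $0$ it equals $D\otimes_FE$. In characteristic $p$ it contains $z^{p^i}$ for every $z\in D\otimes_FE$ and large $i$, hence it contains every idempotent.
\end{proof}

We can now prove the upper bound.

\begin{prop}\label{upper}
Let $A$ be tame or of finite representation type. For every field $K$ and every $A_K$-module $M$,
\[\ed_kM\leq\frac{\dim_KM}{d(A)}.\]
\end{prop}

\begin{proof}
By \eqref{subadd} we may assume that $M$ is indecomposable. Let $\Omega$ be an algebraic closure of $K$, let $K^{\mathrm{sep}}\subseteq\Omega$ be the separable closure, and put $\Gamma=\Aut(\Omega/K)=\Gal(K^{\mathrm{sep}}/K)$. This group acts on isomorphism classes of $A_\Omega$-modules through the matrix entries, and it fixes the class of $M_\Omega$.

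Choose an indecomposable summand $V$ of $M_\Omega$, and write $V\cong N(\lambda)$ as in Lemma~\ref{cover}(a). Let $C$ be the algebraic closure of $k(\lambda)$ in $\Omega$, and set
\[H=\{\sigma\in\Gamma:\sigma C=C\}.\]
The module $V$ is defined over $C$. Moreover, for $\sigma\in\Gamma$,
\begin{equation}\label{key}
\text{if $V$ is defined over $\sigma C$, then $\sigma\in H$.}
\end{equation}
Indeed, Lemma~\ref{param} gives $C\subseteq\sigma C$, and these are algebraically closed fields of the same finite transcendence degree. In particular, $H$ contains the stabilizer of the class of $V$. Since every $\sigma V$ is a summand of $M_\Omega$, the index $m=[\Gamma:H]$ satisfies
\begin{equation}\label{index}
m\dim_\Omega V\leq\dim_KM.
\end{equation}

The subgroup $H$ is open, as it contains $\Aut(\Omega/K(\lambda))$. Let $E\subseteq K^{\mathrm{sep}}$ be its fixed field. Then $[E:K]=m$, and representatives $\sigma_1=1,\sigma_2,\dots,\sigma_m$ of $\Gamma/H$ give the $K$-embeddings of $E$ in $\Omega$. Put $F=E\cap C$. This field is algebraically closed in $E$, and $\trdeg_kF\leq1$. Finally, choose an indecomposable summand $U$ of $M_E$ such that $V$ is a summand of $U_\Omega$.

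\smallskip
\emph{Step 1: $U$ is defined over $F$.} For $y\in C$, the roots of the minimal polynomial of $y$ over $E$ are $H$-conjugates of $y$. They lie in $C$, so the coefficients lie in $F$. Hence $C$ is the algebraic closure of $F$, and
\begin{equation}\label{disjoint}
F(y)\otimes_FE=E(y)\qquad\text{for all }y\in C.
\end{equation}
Let $V_0$ be the module $N(\lambda)$ taken over $F(\lambda)$, and let $X=\Res_{F(\lambda)/F}V_0$. By \eqref{disjoint} and Lemma~\ref{res},
\[X_E\cong\Res_{E(\lambda)/E}\bigl((V_0)_{E(\lambda)}\bigr)\cong U^s\]
for some $s\geq1$. By Lemma~\ref{tsen}, $U$ is defined over $F$.

\smallskip
\emph{Step 2: $M\cong\Res_{E/K}U$.} By Lemma~\ref{res}, $\Res_{E/K}U\cong M^q$ for some $q\geq1$. As $E/K$ is separable, extending scalars gives
\[M_\Omega^q\cong\sigma_1(U_\Omega)\oplus\dots\oplus\sigma_m(U_\Omega).\]
By Step 1 and Lemma~\ref{tsen}, all summands of $\sigma_i(U_\Omega)$ are defined over $\sigma_iC$. By \eqref{key}, $V$ is not among them if $i\neq1$. So $V$ has the same multiplicity in $M_\Omega^q$ as in $U_\Omega$. This multiplicity is positive and $U_\Omega$ is a summand of $M_\Omega$, hence $q=1$.

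\smallskip
\emph{Step 3: counting parameters.} An element of $\Gamma$ which fixes $F$ pointwise preserves its algebraic closure $C$, so lies in $H$. By Galois theory $E=KF$, and so $E$ has a $K$-basis $b_1,\dots,b_m$ contained in $F$. Put
\[K_0=K\cap(\sigma_1F\cdots\sigma_mF),\]
where the product is the compositum in $\Omega$. Write $y\in F$ as $\sum_jc_jb_j$ with $c_j\in K$. Then $\sigma_iy=\sum_jc_j\,\sigma_ib_j$ for all $i$, and the matrix $(\sigma_ib_j)$ is invertible by separability. By Cramer's rule, all $c_j$ lie in $K_0$.

Take an $E$-basis $(u_l)$ of $U$ in which $A$ acts by matrices over $F$. For $a\in A$, the vector $a\cdot b_ju_l$ is an $F$-linear combination of the $u_{l'}$, hence a $K_0$-linear combination of the $b_{j'}u_{l'}$. By Step 2 the latter form a $K$-basis of $M$. Thus $M$ is defined over $K_0$, and
\[\ed_kM\leq\trdeg_kK_0\leq m\trdeg_kF.\]
If $\lambda\in k$, the right side is $0$. Otherwise $N$ is a family over a curve, so $\dim_\Omega V\geq d(A)$ by Lemma~\ref{cover}(b), and \eqref{index} gives $\ed_kM\leq m\leq\dim_KM/d(A)$.
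\end{proof}

\section{Proof of Theorems \ref{main} and \ref{exact}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Put $d=d(A)$ and $m=\floor{n/d}$. Proposition~\ref{upper} gives $r_A(n)\leq m$, so we may assume that $m\geq1$. By Lemma~\ref{cover}(b) there is a finite-to-one family $N$ of rank $d$ over a curve $T$. The family $N(t_1)\oplus\dots\oplus N(t_m)$ over $T^m$ is finite-to-one, because a module has finitely many summands up to isomorphism. By Lemma~\ref{param}, $r_A(n)\geq r_A(md)\geq m$.
\end{proof}

\begin{prop}\label{wild}
Let $A$ be wild, and let $e$ be the rank of a bimodule $P$ as in Definition~\ref{types}. Then $r_A(em)\geq m^2+1$ for all $m\geq1$.
\end{prop}

\begin{proof}
We use the classical normal form for a general pair of matrices. Let $T$ be the variety of pairs $(x,y)$ of $m\times m$ matrices such that $x$ is diagonal with distinct eigenvalues and $y_{12}=\dots=y_{1m}=1$. It is a principal open subset of $\A^{m^2+1}$.

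If two pairs in $T(k)$ with the same $x$ are conjugate, the conjugating matrix is diagonal. The condition on the first row of $y$ then makes it scalar, so the pairs are equal. Hence a conjugacy class meets $T(k)$ in at most $m!$ points. Applying $P\otimes_{k\{x,y\}}-$ gives a finite-to-one family of $A$-modules of rank $em$ over $T$, and Lemma~\ref{param} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Here $d(A)=\infty$, so $r_A(n)=0$ by Theorem~\ref{exact}.

(b) We have $d(A)<\infty$; see Remark~\ref{BT}. By Theorem~\ref{exact},
\[\frac{n}{d(A)}-1\leq r_A(n)\leq n\leq 2n-1.\]

(c) Take $c=1/(2e^2)$, with $e$ as in Proposition~\ref{wild}. If $n<e$, then $cn^2-1<0$. If $n\geq e$, put $m=\floor{n/e}$. Then $r_A(n)\geq m^2+1\geq(m+1)^2/2\geq cn^2$.
\end{proof}

\begin{rmk}\label{BT}
The theorem of Bautista and Bongartz \cite{Ba,Bo1} says that a finite-dimensional algebra over an algebraically closed field, if not of finite representation type, has infinitely many isomorphism classes of indecomposables in each of infinitely many dimensions; see \cite{Bo2} for a proof and its history. In particular $d(A)<\infty$. By Theorem~\ref{exact}, the lower bound in Theorem~\ref{main}(b) is equivalent to $d(A)<\infty$, so every proof must assume or establish this fact.

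For infinite-dimensional algebras it has to be assumed. The enveloping algebra of $\mathfrak{sl}_2(\mathbb C)$ has exactly one indecomposable module in each positive dimension. It is tame in the sense of Definition~\ref{types}, yet $r_A(n)=0$ for all $n$. The lower bound in \cite[Proposition 5.2]{Sc} should therefore be read with the hypothesis $d(A_{\cl k})<\infty$.
\end{rmk}

\section{Arbitrary base fields}\label{sec:general}

In this supplement $k$ is any field. Adjoining $\cl k$ to a field of definition does not change its transcendence degree, so $r_A(n)\geq r_{A_{\cl k}}(n)$, and the lower bounds carry over. For the upper bounds, Tsen's theorem is no longer available over $F$. We replace it by a direct version of the Severi--Brauer estimate of \cite{BDH}.

\begin{lemma}\label{SB}
Let $E/F$ be a field extension, $X$ an $A_F$-module and $U$ an indecomposable $A_E$-module with $X_E\cong U^s$, $s\geq1$. Then $U$ is defined over an intermediate field $F'$ with $\trdeg_FF'<\dim_EU$.
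\end{lemma}

\begin{proof}
We may assume that $X$ is indecomposable. Let $R=\End(X)$, with radical $J$. The division algebra $D=R/J$ acts on $X/JX\neq0$, so $\dim_FD\leq s\dim_EU$. Since $R_E=\Mat_s(\End U)$, we have $D_E=\Mat_s(B)$ for an algebra $B\neq0$, and $s\dim_EB\leq\dim_EU$.

Let $\epsilon\in R_E$ be the projection on the first copy of $U$. Then $I=\epsilon D_E$ is an $E$-point of the $F$-scheme of right ideals of $D$, a closed subscheme of a Grassmannian. The tangent space at $I$ is $\Hom_{D_E}(I,D_E/I)\cong(1-\epsilon)D_E\epsilon$, of dimension $(s-1)\dim_EB<\dim_EU$. So the residue field $F'\subseteq E$ of this point satisfies $\trdeg_FF'<\dim_EU$, and $I=I'_E$ for a right ideal $I'\subseteq D_{F'}$.

The conditions $f\in I'$ and $fz=z$ for all $z\in I'$ are linear in $f$. They can be solved over $E$, hence over $F'$, so $I'$ is generated by an idempotent. Lift it to an idempotent $\tilde f\in R_{F'}$, and let $U'=\tilde fX_{F'}$. Then $U'_E\cong U^j$ for some $j$, and so $\tilde fR_E\cong(\epsilon R_E)^j$. Reducing modulo $J_E$ gives $I\cong I^j$, whence $j=1$.
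\end{proof}

\begin{prop}\label{general}
Let $k$ be any field.
\begin{enumerate}[label=(\alph*)]
\item If $A_{\cl k}$ is tame or of finite representation type, then $r_A(n)\leq n$ for all $n$.
\item If $k$ is perfect and $A$ has finitely many indecomposable modules, with direct sum $W$, then $r_A(n)\leq\dim_kW$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $M$ be an indecomposable $A_K$-module. Take $\cl k\subseteq\Omega$, and define $V$, $C$, $H$, $E$, $F$ and $U$ as in the proof of Proposition~\ref{upper}, using families for $A_{\cl k}$. Statements \eqref{key} and \eqref{disjoint} hold with the same proofs.

We claim that $V$ is defined over $L=K^{\mathrm{sep}}\cap C$. It is defined over $K^{\mathrm{sep}}$ by the argument of Lemma~\ref{tsen}, since finite-dimensional division algebras over $K^{\mathrm{sep}}$ are purely inseparable field extensions. Let $O$ be the conjugacy class of the tuple of matrices by which a finite set of generators of $A$ acts on $V$. The ideal of $O$ is the kernel of the comorphism of an orbit map, so it is defined over every field of definition of $V$. An ideal of a polynomial ring has a smallest field of definition \cite[Chapter I, \S7]{We}, so this ideal is defined over $L$. As $L$ is separably closed, $L$-points are dense in the variety $\cl O$ \cite[AG.13.3]{Bor}. One of them lies in the open subset $O$, proving the claim.

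The minimal polynomial over $E$ of an element of $L$ is separable and has coefficients in $F$. So $L/F$ is separable, and $V$ is defined over $F(y)$ for some $y\in C$. With $y$ in place of $\lambda$, Step 1 produces an $A_F$-module $X$ with $X_E\cong U^s$. Step 2 still applies, because summands of $\sigma_i(U_\Omega)$ are summands of $\sigma_i(X_\Omega)$, and so are defined over $\sigma_iC$. By Lemma~\ref{SB}, $U$ is defined over a field $F\subseteq F'\subseteq E$ with $\trdeg_kF'\leq\dim_EU$. Step 3, with the same $b_j$ and with $F'$ in place of $F$, gives $\ed_kM\leq m\dim_EU=\dim_KM$. Now use \eqref{subadd}.

(b) An indecomposable $A_{\cl k}$-module comes from a module $V_0$ over a finite separable extension $k'/k$. It is a summand of $(\Res_{k'/k}V_0)_{\cl k}$, hence of $W_{\cl k}$. So $A_{\cl k}$ is of finite representation type, and by Lemma~\ref{cover} every indecomposable module over an algebraically closed field $\Omega$ is a summand of $W_\Omega$.

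Thus, if $M$ is an indecomposable $A_K$-module, there is an indecomposable summand $M'$ of $W_K$ such that $M_{\cl K}$ and $M'_{\cl K}$ share a non-zero summand. By Lemma~\ref{res}, $M\cong M'$. By (a), the indecomposable summands of $W_K$ have a common field of definition of transcendence degree at most $\dim_kW$, and every $A_K$-module is defined over it.
\end{proof}

\begin{thebibliography}{BDH}

\bibitem[Ba]{Ba} R. Bautista, \emph{On algebras of strongly unbounded representation type}, Comment. Math. Helv. \textbf{60} (1985), 392--399.

\bibitem[BR]{BR} D. Benson and Z. Reichstein, \emph{Fields of definition for representations of associative algebras}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 291--304. Numbering as in arXiv:1702.06447.

\bibitem[BDH]{BDH} I. Biswas, A. Dhillon and N. Hoffmann, \emph{On the essential dimension of coherent sheaves}, J. Reine Angew. Math. \textbf{735} (2018), 265--285; arXiv:1306.6432.

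\bibitem[Bo1]{Bo1} K. Bongartz, \emph{Indecomposables are standard}, Comment. Math. Helv. \textbf{60} (1985), 400--410.

\bibitem[Bo2]{Bo2} K. Bongartz, \emph{On representation-finite algebras and beyond}, arXiv:1301.4088.

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Dr]{Dr} Yu. A. Drozd, \emph{Tame and wild matrix problems}, in: Representation theory II, Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[dlP]{dlP} J. A. de la Pe\~na, \emph{On the dimension of the module-varieties of tame and wild algebras}, Comm. Algebra \textbf{19} (1991), 1795--1807.

\bibitem[Sc]{Sc} F. Scavia, \emph{Essential dimension of representations of algebras}, Comment. Math. Helv. \textbf{95} (2020), 661--702; arXiv:1804.00642.

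\bibitem[We]{We} A. Weil, \emph{Foundations of algebraic geometry}, revised ed., American Mathematical Society, 1962.

\end{thebibliography}

\end{document}
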